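\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\length}{length}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\newcommand{\NN}{\mathbf{N}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Clm}[Thm]{Claim}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Complexes on the center of projection, normality and syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^n$ satisfy property $\NN_{2,p}$ scheme-theoretically, and let
$Y\subset\P^{n-t}$, $t\le p-1$, be an isomorphic projection of $X$. Ahn and Kwak
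proved that $H^1(\cI_Y(m))\simeq H^1(\cI_X(m))$ for $m\ge t+1$, and that $I_Y$
satisfies $\NN_{t+2,p-t}$ if $I_X$ satisfies $\NN_{2,p}$. They combine a mapping
cone of Koszul complexes with the Eagon--Northcott method of Gruson, Lazarsfeld
and Peskine.

We deduce this theorem from one elementary lemma on free complexes over the
coordinate ring of the center. The lemma is applied twice: to the restriction of
a free resolution, and to a tensor power of a two-term complex. No determinantal
complex is needed, and the proof works for non-reduced schemes in any
characteristic. The theorems of Ahn and Kwak on multisecant planes and on
birational projections follow from the same lemma.
\end{abstract}

\maketitle
\noindent 2020 Mathematics Subject Classification: 14N05, 13D02.\\
Keywords: linear syzygies, outer projection, higher normality, Castelnuovo--Mumford regularity.

\tableofcontents

\section{Introduction}

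Let $k$ be an algebraically closed field, $R=k[x_0,\ldots,x_n]$, and $X\subset\P^n$
a non-degenerate closed subscheme. Following \cite{EGHP}, a homogeneous ideal
$I\subset R$ has property $\NN_{d,p}$, where $d\ge2$, if
\[
\Tor_i^R(R/I,k)_m=0\quad\text{whenever } i\le p \text{ and } m\ge i+d.
\]
The scheme $X$ has this property if its saturated ideal $I_X$ does, and has it
\emph{scheme-theoretically} if some ideal defining $X$ does. We call $X$
$m$-normal if $H^1(\cI_X(m))=0$.

Linear syzygies of $X$ constrain its projections. Alzati and Russo \cite{AR} showed
that, under the Green--Lazarsfeld property $\NN_2$, an isomorphic projection from a
point is $m$-normal for $m\ge2$. Larger centers were treated under property $\NN_p$
by Kwak and Park \cite{KP} and by Choi, Kwak and Park \cite{CKP}. The main theorem of
Ahn and Kwak \cite[Theorem 3.1]{AK} extends these results to embeddings that need not
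be linearly normal. It concerns an isomorphic projection $Y\subset\P^{n-t}$ with
$1\le t\le p-1$. If $X$ has property $\NN_{2,p}$ scheme-theoretically, then
$H^1(\cI_Y(m))\simeq H^1(\cI_X(m))$ for $m\ge t+1$ and
$\reg(Y)\le\max\{\reg(X),t+2\}$. If $I_X$ has property $\NN_{2,p}$, then $I_Y$ has
property $\NN_{t+2,p-t}$.

The proof in \cite{AK} has two halves, with different tools. The first uses a graded
mapping cone to bound the syzygies of $R/I$ over the coordinate ring $S$ of
$\P^{n-t}$; a shorter account appears in \cite[\S2]{AK2}. The second follows
\cite{GLP} and \cite{KP}. It introduces three kernel sheaves on $\P^{n-t}$, bounds the
regularity of one of them by an Eagon--Northcott complex, and carries the bound to
$\cI_Y$ through two diagrams of sheaves and their cohomology.

Our observation is that the second half needs no tool of its own. Let $U$ be the space
of the $t$ eliminated variables and $W$ that of the remaining ones. The cokernel $C$ of
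$S\to R/I$ is generated by $U$, with a space of relations $N\subset U\otimes W$. We
exchange the roles of $U$ and $W$, and read $N$ as a map of free modules over
$\Sym(U)$, the coordinate ring of the center. The short induction that settles the
first half then applies to the $t$-th tensor power of this map, and gives $C_{t+1}=0$.
Every assertion of the theorem follows from this vanishing and one short exact sequence.

Section~\ref{sec:center} contains the lemma, the bound for syzygies over $S$, and the
application to multisecant planes. Section~\ref{sec:proj} treats isomorphic and then
birational projections. The complete proof of the main theorem consists of
Lemma~\ref{lem}, Proposition~\ref{prop} and the proof of Theorem~\ref{main}. It uses
only basic facts on $\Tor$ and the cohomology of line bundles on projective space.
The theorems are those of \cite{AK}, freed from the assumptions that $X$ is reduced and
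that $k$ has characteristic zero; our contribution is the proof. The sources of its
ingredients are given in Remarks~\ref{rem:sources} and~\ref{rem:compare}.

\section{Complexes on the center and applications}\label{sec:center}

We keep the following notation.
\begin{itemize}
\item $U=\langle x_0,\ldots,x_{t-1}\rangle$, $W=\langle x_t,\ldots,x_n\rangle$ and
$S=\Sym(W)\subset R$.
\item $\Lambda=Z(W)\simeq\P^{t-1}$ is the center, which is disjoint from $X$. Its
coordinate ring is $T=R/WR=\Sym(U)$.
\item $\pi:X\to Y\subset\P^{n-t}$ is the projection from $\Lambda$ onto the
scheme-theoretic image.
\item $I$ is any homogeneous ideal defining $X$, and $A=R/I$. As $X$ is
non-degenerate, $I_0=I_1=0$.
\item $J=I\cap S$. This ideal defines $Y$, and $J=I_Y$ if $I=I_X$.
\end{itemize}

\begin{Lem}\label{lem}
Let $G$ be a complex of finitely generated graded free modules over a polynomial ring
$T$ in $t\ge0$ variables, and let $i,e$ be integers. Suppose that $H_j(G)$ has finite
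length for $i\le j<i+t$, and that $G_{i+t}$ is generated in degrees $\le e+t$. Then
$H_i(G)_m=0$ for all $m>e$.
\end{Lem}

\begin{proof}
For $t=0$, the vector space $G_i$ itself vanishes in degrees $>e$. For $t>0$, take a
variable $x$ and put $\overline G=G/xG$. The sequence
$0\to G(-1)\xrightarrow{x}G\to\overline G\to0$ gives exact sequences
\begin{equation}\label{les}
H_{j+1}(G)_{m+1}\longrightarrow H_{j+1}(\overline G)_{m+1}\longrightarrow
H_j(G)_m\xrightarrow{\ x\ }H_j(G)_{m+1}.
\end{equation}
Hence $H_j(\overline G)$ has finite length for $i+1\le j<i+t$. By induction, applied
over $T/(x)$ with $(i+1,e+1)$ in place of $(i,e)$, we have
$H_{i+1}(\overline G)_{m+1}=0$ for $m>e$. So $x:H_i(G)_m\to H_i(G)_{m+1}$ is injective
for every $m>e$. These spaces vanish for $m\gg0$, and therefore for all $m>e$.
\end{proof}

We first apply the lemma to a free resolution restricted to the center.

\begin{Prop}\label{prop}
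If $I$ satisfies $\NN_{d,p}$, then $\Tor_i^S(A,k)_m=0$ for $0\le i\le p-t$ and
$m\ge i+d$.
\end{Prop}

\begin{proof}
Let $F$ be the minimal free resolution of $A$ over $R$, and put $G=F/WF$. Since $F$ is
also a free resolution over $S$, we have
\[
\Tor_j^S(A,k)=H_j(G)=\Tor_j^R(A,T).
\]
These modules are finitely generated over $R$ and killed by $I+WR$. They have finite
length because $X\cap\Lambda=\emptyset$. For $i+t\le p$, the module $G_{i+t}$ is
generated in degrees $\le i+t+d-1$. Now use Lemma~\ref{lem} with $e=i+d-1$.
\end{proof}

\begin{Remk}\label{rem:sources}
Lemma~\ref{lem} is an instance of a familiar principle for complexes with small
homology (cf.\ \cite{GLP}, \cite{C}), and restricting a resolution to a linear space is
the method of \cite{EGHP}. Proposition~\ref{prop} is the degree bound of
\cite[Theorem 2.7]{AK}, and is also a special case of the bounds in \cite[\S2]{EHU}.
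The injectivity argument is the one used for $\Tor$ in \cite[Corollary 2.3]{AK} and
\cite[Proposition 2.3]{AK2}. Indeed, if $t=1$ and $G=F/WF$ for a free resolution $F$ of
any graded $R$-module, then the long exact sequence (\ref{les}) is the graded mapping
cone theorem \cite[Theorem 2.2]{AK}. We state the lemma for arbitrary complexes in
order to use it a second time.
\end{Remk}

The bounds for multisecant planes in \cite[Theorem 2.11]{AK} also follow quickly. They
are not needed in Section~\ref{sec:proj}. The regularity statement goes back to
\cite[Theorem 1.1]{EGHP}.

\begin{Thm}\label{secant}
Let $L$ be a linear space of dimension $t\ge1$ such that $\Gamma=X\cap L$ is finite;
for instance, $\Gamma$ may be any fiber of $\pi$.
\begin{enumerate}
\item[(a)] If $I$ satisfies $\NN_{d,p}$ and $t\le p$, then $\reg(\Gamma)\le d$ and
$\length(\Gamma)\le\binom{t+d-1}{t}$.
\item[(b)] If $I$ satisfies $\NN_{2,p}$ and $\NN_{3,p+1}$, and $t=p+1$, then
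\[
\length(\Gamma)\le p+2+\min\{p+1,\beta\},\qquad \beta=\dim_k\Tor^R_{p+1}(A,k)_{p+3}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Take as center a hyperplane of $L$ missing $\Gamma$, and choose coordinates with
$L=Z(x_{t+1},\ldots,x_n)$. Then $H^0(\cO_\Gamma)=A/(x_t-1,x_{t+1},\ldots,x_n)A$, so
generators of $A$ over $S$ span $H^0(\cO_\Gamma)$ over $k$. In particular
$\length(\Gamma)\le\dim_kQ$, where $Q=A/WA$ is a quotient of $T$.

(a) By Proposition~\ref{prop}, $Q_m=0$ for $m\ge d$. This bounds the length. It also
shows that polynomials of degree $\le d-1$ span $H^0(\cO_\Gamma)$. So the finite scheme
$\Gamma$ is $(d-1)$-normal, hence $d$-regular.

(b) Here $Q_m=0$ for $m\ge3$, and we must bound $\dim_kQ_2$. Proposition~\ref{prop},
with $d=2$ and $W+kx_0$ in place of $W$, gives $(Q/x_0Q)_2=0$. Thus
$\dim_kQ_2\le\dim_kQ_1=p+1$. Next, in the situation of Lemma~\ref{lem} we have
$H_i(G)_{e+1}=0$, so (\ref{les}) gives a surjection
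$H_{i+1}(\overline G)_{e+1}\to H_i(G)_e$. Iterating gives a surjection
$H_{i+t}(G\otimes_Tk)_{e+t}\to H_i(G)_e$. For $G=F/WF$, $i=0$ and $e=2$, this shows
that $\dim_kQ_2\le\beta$.
\end{proof}

\section{Normality and syzygies of projections under property $\NN_{2,p}$}\label{sec:proj}

We now prove the main theorem \cite[Theorem 3.1]{AK}. Part (b) is stated there for
$I=I_X$, but the proof below does not need $I$ to be saturated.

\begin{Thm}[Isomorphic projections]\label{main}
Suppose that $I$ satisfies $\NN_{2,p}$, that $1\le t\le p-1$, and that $\pi:X\to Y$ is
an isomorphism.
\begin{enumerate}
\item[(a)] $H^1(\cI_Y(m))\simeq H^1(\cI_X(m))$ for all $m\ge t+1$. So in this range $Y$
is $m$-normal exactly when $X$ is. Moreover, $\reg(Y)\le\max\{\reg(X),t+2\}$.
\item[(b)] $J$ satisfies $\NN_{t+2,p-t}$, and hence is generated in degrees $\le t+2$.
In particular, this holds for $I_Y$ if $I_X$ satisfies $\NN_{2,p}$.
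\end{enumerate}
\end{Thm}

\begin{proof}
Put $B=S/J$, and define the graded $S$-module $C$ by the exact sequence
\begin{equation}\label{BAC}
0\longrightarrow B\longrightarrow A\longrightarrow C\longrightarrow0.
\end{equation}
By Proposition~\ref{prop} for $i=0,1$, the $S$-module $A$ is minimally generated by $1$
and a basis of $U$, and its relations are generated in degree $2$. Setting the
generator $1$ equal to zero, we obtain a presentation
\begin{equation}\label{pres}
N\otimes S(-2)\longrightarrow U\otimes S(-1)\longrightarrow C\longrightarrow0
\end{equation}
given by a subspace $N\subset U\otimes W$. The sheaf associated to $C$ is
$\pi_*\cO_X/\cO_Y$. Since $\pi$ is an isomorphism, $C$ has finite length.

\begin{Clm}\label{claim}
$C_m=0$ for all $m\ge t+1$.
\end{Clm}

\begin{proof}[Proof of the claim]
The inclusion $N\subset U\otimes W=T_1\otimes W$ also defines a complex of free
$T$-modules
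\[
D:\qquad T(-1)\otimes N\xrightarrow{\ \partial\ }T\otimes W
\]
in homological degrees $1$ and $0$. A point of $\Lambda$ is given by a nonzero
functional $\lambda:U\to k$, and the value of $\partial$ there is
$\lambda\otimes1:N\to W$. Let $W'$ be its image. By (\ref{pres}), $\lambda$ induces a
surjection $C\to(S/W'S)(-1)$. As $C$ has finite length, $W'=W$.

Thus $\partial$ is surjective at every point of $\Lambda$, and so it becomes a split
surjection when we invert any one variable of $T$. After this localization, $D$ is
homotopy equivalent to a single module in homological degree $1$, and therefore
\[
G=D\otimes_T\cdots\otimes_TD\qquad(t\text{ factors})
\]
is homotopy equivalent to a single module in homological degree $t$. Hence for $j<t$
the module $H_j(G)$ is killed by a power of each variable, and has finite length. Since
$G_t=T(-t)\otimes N^{\otimes t}$ is generated in degree $t$, Lemma~\ref{lem} with
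$i=e=0$ gives $H_0(G)_1=0$.

Written out, the surjectivity of $G_1\to G_0$ in degree $1$ says that
\[
U\otimes W^{\otimes t}=N_1+\cdots+N_t,
\]
where $N_a$ is the copy of $N\otimes W^{\otimes(t-1)}$ in which $N$ occupies the factor
$U$ and the $a$-th factor $W$. The multiplication map
$U\otimes W^{\otimes t}\to C_{t+1}$ is surjective, and it kills each $N_a$ because $S$
is commutative. So $C_{t+1}=0$. The claim follows, as $C$ is generated in degree $1$.
\end{proof}

(a) Let $m\ge t+1$. The groups $H^1(\cI_Y(m))$ and $H^1(\cI_X(m))$ are the cokernels of
\[
B_m\to H^0(\cO_Y(m))\qquad\text{and}\qquad A_m\to H^0(\cO_X(m)).
\]
These are the same map, because $B_m=A_m$ by the claim and $\pi$ is an isomorphism.
For $i\ge2$ and $m\ge1$ we also have
\[
H^i(\cI_Y(m-i))\simeq H^{i-1}(\cO_Y(m-i))\simeq H^{i-1}(\cO_X(m-i))\simeq H^i(\cI_X(m-i)).
\]
So for $m\ge t+2$, the scheme $Y$ is $m$-regular if and only if $X$ is.

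(b) Let $0\le i\le p-t$ and $m\ge i+t+2$. From (\ref{BAC}) we get an exact sequence
\begin{equation}\label{tor}
\Tor_{i+1}^S(C,k)_m\longrightarrow\Tor_i^S(B,k)_m\longrightarrow\Tor_i^S(A,k)_m.
\end{equation}
The right term is zero by Proposition~\ref{prop}. The left term, computed with the
Koszul resolution of $k$, is a subquotient of $\wedge^{i+1}W\otimes C_{m-i-1}$, which is
zero by the claim. Hence the middle term is zero, and this is property $\NN_{t+2,p-t}$.
\end{proof}

\begin{Remk}\label{rem:compare}
The statement of Claim~\ref{claim} is a known consequence of (\ref{pres}): it follows
from the regularity bound for the kernel sheaf in \cite[Lemma 3.1]{KP} and
\cite[Claim 3.2]{AK}. That bound rests on the construction and exactness of a complex of
Eagon--Northcott type on $\P^{n-t}$. On the center, an ordinary tensor power is enough,
and the exactness we need comes from the splitting of a surjection onto a free module.
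Regarding a matrix of linear forms as a matrix over another polynomial ring is a
classical device (see for example \cite[\S10]{EHU}). Tensor products of complexes are
used for regularity bounds in \cite{C} and \cite{EHU}, and Yang \cite{Y} uses tensor and
Schur powers of linear complexes to study powers of ideals. We are not aware of an
earlier use of this combination for the theorem above.
\end{Remk}

\begin{Ex}
The usual monomial curves show that the range $m\ge t+1$ cannot be enlarged. Let
$n\ge t+3$, and let $X$ be the rational normal curve with coordinates $a^{n-i}b^i$,
$0\le i\le n$. It is projectively normal and satisfies $\NN_{2,p}$ for all $p$. Omitting
the coordinates with $2\le i\le t+1$ gives an isomorphic projection. The monomial
$a^{tn-t-1}b^{t+1}$ is not a product of $t$ of the remaining coordinates, so
$H^1(\cI_Y(t))\ne0$.
\end{Ex}

The presentation (\ref{pres}) was obtained without assuming that $\pi$ is an
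isomorphism. When the center is a point, it therefore also gives
\cite[Theorem 3.11]{AK}. In this case the cokernel $C$ and its sheaf already appear in
\cite{AK} and \cite{P}, and the argument is essentially that of \cite{AK}.

\begin{Thm}[Birational projections]\label{bir}
Suppose that $I$ satisfies $\NN_{2,p}$ with $p\ge2$, that the center is a point
$q\notin X$, and that $\pi:X\to Y$ is not an isomorphism, as happens for
$q\in\Sec(X)\cup\Tan(X)$.
\begin{enumerate}
\item[(a)] $H^1(\cI_Y(m))\simeq H^1(\cI_X(m))$ for all $m\ge1$, and for all integers $m$
if $X$ is integral. Moreover, $\reg(Y)\le\max\{\reg(X),\reg(\cO_Y)+1\}$.
\item[(b)] $J$ satisfies $\NN_{3,p-1}$. In particular, $Y$ is cut out by equations of
degree $\le3$.
\end{enumerate}
\end{Thm}

\begin{proof}
Since $t=1$, the presentation (\ref{pres}) shows that $C\simeq(S/\mathfrak a)(-1)$ for
an ideal $\mathfrak a$ generated by linear forms. The linear space $Z$ defined by
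$\mathfrak a$ is nonempty, because $\pi$ is not an isomorphism.

(a) Map the degree $m$ part of (\ref{BAC}) to the exact sequence
\[
0\longrightarrow H^0(\cO_Y(m))\longrightarrow H^0(\cO_X(m))\longrightarrow H^0(\cO_Z(m-1)).
\]
For $m\ge1$ the map $C_m\to H^0(\cO_Z(m-1))$ is bijective, and the snake lemma gives
$H^1(\cI_Y(m))\simeq H^1(\cI_X(m))$. If $X$ is integral, then $X$ and $Y$ are integral of
positive dimension, and both groups vanish for $m\le0$. Now let
$m=\max\{\reg(X),\reg(\cO_Y)+1\}$. Then $m\ge2$ by non-degeneracy, so
$H^1(\cI_Y(m-1))\simeq H^1(\cI_X(m-1))=0$. For $i\ge2$ we have
$H^i(\cI_Y(m-i))\simeq H^{i-1}(\cO_Y(m-i))=0$.

(b) The module $C$ is resolved by a Koszul complex on linear forms, so
$\Tor^S_{i+1}(C,k)$ is concentrated in degree $i+2$. Together with
Proposition~\ref{prop}, this shows that both outer terms of (\ref{tor}) vanish for
$i\le p-1$ and $m\ge i+3$.
\end{proof}

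\begin{thebibliography}{EGHP}

\bibitem[AK]{AK} J. Ahn and S. Kwak, \emph{Graded mapping cone theorem, multisecants and
syzygies}, J. Algebra \textbf{331} (2011), 243--262. Statement numbers refer to the
preprint arXiv:0804.3757.

\bibitem[AK2]{AK2} J. Ahn and S. Kwak, \emph{On syzygies, degree, and geometric properties
of projective schemes with property $\NN_{3,p}$}, arXiv:1402.3100.

\bibitem[AR]{AR} A. Alzati and F. Russo, \emph{On the $k$-normality of projected algebraic
varieties}, Bull. Braz. Math. Soc. \textbf{33} (2002), 27--48.

\bibitem[C]{C} G. Caviglia, \emph{Bounds on the Castelnuovo--Mumford regularity of tensor
products}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1949--1957.

\bibitem[CKP]{CKP} Y. Choi, S. Kwak and E. Park, \emph{On syzygies of non-complete embedding
of projective varieties}, Math. Z. \textbf{258} (2008), 463--475.

\bibitem[EGHP]{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, \emph{Restricting linear
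syzygies: algebra and geometry}, Compos. Math. \textbf{141} (2005), 1460--1478.

\bibitem[EHU]{EHU} D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity of Tor and
graded Betti numbers}, Amer. J. Math. \textbf{128} (2006), 573--605; arXiv:math/0405373.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of Castelnuovo,
and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[KP]{KP} S. Kwak and E. Park, \emph{Some effects of property $N_p$ on the higher
normality and defining equations of nonlinearly normal varieties}, J. Reine Angew. Math.
\textbf{582} (2005), 87--105; arXiv:math/0401026.

\bibitem[P]{P} E. Park, \emph{On secant loci and simple linear projections of some projective
varieties}, arXiv:0808.2005.

\bibitem[Y]{Y} F. Yang, \emph{A proof of the Eisenbud--Huneke--Ulrich conjecture},
arXiv:2609.25385.

\end{thebibliography}

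\end{document}
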